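\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\def\CC{\mathbb C}
\def\RR{\mathbb R}
\def\QQ{\mathbb Q}
\def\PP{\mathbb P}
\def\KK{\mathbb K}
\def\BB{\mathbb B}
\def\OO{\mathcal O}
\def\reg{\mathrm{reg}}

\title[The Levi problem in varieties of Fano type]{The Levi problem and the Hartogs phenomenon in varieties of Fano type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the locally Stein domains over the smooth locus of a variety of Fano type. Outside the zero set of one holomorphic function, such a domain fibres over a Stein manifold, and the fibres are varieties of Fano type with subsets of codimension at least two removed. No boundary regularity and no plurisubharmonic exhaustion is assumed. We deduce a criterion for the Hartogs phenomenon in an arbitrary domain of a variety of Fano type, in particular of a projective spherical variety.
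\end{abstract}

\maketitle

\section{Introduction}\label{s1}

By a theorem of Fujita and Takeuchi \cite{Fu,Tak}, a locally Stein domain over $\PP^n$ is either Stein or equal to $\PP^n$. This alternative governs analytic continuation in projective space. For instance, it implies that on a domain in $\PP^n$ without nonconstant holomorphic functions every meromorphic function is rational.

\begin{definition}
A domain over a complex manifold $M$ is a connected complex manifold $D$ with a locally biholomorphic map $\pi\colon D\to M$. It is locally Stein if every point of $M$ has a neighbourhood with Stein preimage.
\end{definition}

The Levi problem asks which holomorphic functions such a domain carries. Grauert \cite{Gr} found locally Stein domains in tori that carry only constants, although they are far from being algebraic. So a positive answer requires an assumption on $M$.

One group of known results uses symmetry. It covers homogeneous manifolds \cite{Hi,Ue}, toric varieties and other semistable quotients \cite{Ne}, and generalized Hirzebruch manifolds \cite{IMS}. A second group uses negativity of the canonical bundle together with an assumption on the domain. Takayama \cite{Ta} proved holomorphic convexity in the presence of a plurisubharmonic exhaustion. Ohsawa \cite{Oh1} treated domains with $C^2$ boundary, with negativity required only near the boundary; see also \cite{Oh2}. The domains that arise from analytic continuation come with no such information, and they may have infinitely many sheets.

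We assume neither symmetry nor regularity. A normal complex projective variety $X$ is \emph{of Fano type} if there is an effective $\QQ$-divisor $\Delta$ such that $(X,\Delta)$ is klt and $-(K_X+\Delta)$ is ample. Fano manifolds and projective spherical varieties are of this type. A Zariski open subset is called \emph{big} if its complement has codimension at least two. Our main result is the following.

\begin{theorem}\label{main}
Let $X$ be a variety of Fano type and let $\pi\colon D\to X_{\reg}$ be a locally Stein domain. There exist a holomorphic function $h\not\equiv0$ on $D$, a Stein manifold $S$ and a surjective holomorphic submersion
$$\rho\colon D_h:=\{h\neq0\}\to S$$
with the following properties:
\begin{enumerate}
\item every fibre of $\rho$ is a big open subset of a variety of Fano type, and $\pi$ is an algebraic morphism on it;
\item $\OO(D_h)=\rho^*\OO(S)$, and $\OO(D)$ separates the fibres of $\rho$;
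\item $\rho$ is the pullback of a smooth algebraic family of quasi-projective varieties under a holomorphic map from $S$ to its base.
\end{enumerate}
\end{theorem}

A point counts as a variety of Fano type. The extreme cases of the theorem read as follows. Call a reduced divisor $E\geq 0$ on $X$ \emph{rigid} if $H^0(X,\OO(kE))=\CC$ for all $k\geq 0$.

\begin{corollary}\label{liouville}
Let $X$ and $D$ be as in Theorem \ref{main}.
\begin{enumerate}
\item If the union of the compact curves in $D$ is not dense, then $D_h$ is Stein and $\OO(D)$ separates its points.
\item $\OO(D)=\CC$ if and only if $D$ is a big open subset of a variety of Fano type.
\item The locally Stein domains $D\subset X_{\reg}$ with $\OO(D)=\CC$ are exactly the complements of the rigid divisors. They are finite in number.
\end{enumerate}
In particular, in a Fano manifold of Picard number one, every locally Stein domain other than the whole manifold carries a nonconstant holomorphic function.
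\end{corollary}

We apply this to the extension of holomorphic functions across compact sets.

\begin{definition}
A noncompact connected complex space $X^\circ$ admits the Hartogs phenomenon if $\OO(W)\to\OO(W\setminus K)$ is bijective whenever $W\subset X^\circ$ is a domain, $K\subset W$ is compact and $W\setminus K$ is connected.
\end{definition}

Feklistov and Shchuplev \cite{FS} studied this property for toric varieties. Feklistov \cite{F1} characterized it for almost homogeneous varieties of reductive groups that have an equivariant compactification with connected boundary and zero irregularity. He later settled the case of complements of connected nef divisors in projective manifolds \cite{F2}. The method of \cite{F1} expands functions near the boundary in Harish-Chandra series, so the boundary has to be invariant. In a variety of Fano type we can treat every domain.

\begin{theorem}\label{hartogs}
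Let $X$ be a variety of Fano type.
\begin{enumerate}
\item A domain $W\subset X$ satisfies $\OO(W)=\CC$ if and only if every meromorphic function on $W$ is algebraic over $\CC(X)$. In this case the meromorphic functions on $W$ form a finite extension of $\CC(X)$.
\item A domain $X^\circ\subsetneq X$ admits the Hartogs phenomenon if and only if every meromorphic function on every connected open neighbourhood of $X\setminus X^\circ$ is algebraic over $\CC(X)$.
\end{enumerate}
\end{theorem}

Part (1) is an analytic form of an implication from property G1 to property G2 of Hironaka and Matsumura \cite{HM}. Algebraicity of meromorphic functions was known under pseudoconcavity assumptions, see \cite{Din}. In Section \ref{s7.1} we specialize to spherical varieties and extend the convex geometric criterion of \cite{F1} to domains that are not assumed to be invariant.

Theorem \ref{main} says nothing about the hypersurface $\{h=0\}$. Some exceptional set is necessary, and klt cannot be weakened to log canonical (Section \ref{s8}). We do not decide whether $\OO(D)$ itself is always the algebra of a Stein space.

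The proof starts from the sections over $D$ of powers of an ample bundle, which exist by $L^2$ estimates (Section \ref{s2}). Those that vanish to high order at a general point have a base locus, and these loci are the leaves of a foliation (Section \ref{s3}). This step adapts the differentiation argument of Ein, K\"uchle and Lazarsfeld \cite{EKL}; compare the Seshadri-exceptional foliations of Hwang and Keum \cite{HK} on compact varieties. The leaves are algebraic (Section \ref{s4}). Across the leaves one can create logarithmic poles with an arbitrarily small loss of curvature. The positivity of $-(K_X+\Delta)$ absorbs this loss and produces holomorphic functions (Section \ref{s5}). The idea of obtaining functions from such poles is due to Takayama \cite{Ta}. We then clear denominators with a theorem of Berndtsson and P\u aun \cite{BP}, and identify the fibres with the help of \cite{BCHM} (Section \ref{s6}).

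\section{$L^2$ estimates on locally Stein domains}\label{s2}

In Sections \ref{s2}--\ref{s6} we fix $X$, $\Delta$ and $D$ as above, and put $M=X_{\reg}$ and $n=\dim X\geq1$. Pullbacks by $\pi$ are not indicated.

Choose $m$ so that $m\Delta$ is integral and $L=\OO(-m(K_X+\Delta))$ is very ample. After replacing $m$ by a multiple, there are finitely many sections $\ell_0,\ell_1,\dots$ of $L$ such that the affine sets $X_i=\{\ell_i\neq0\}$ have union $M$ and admit \'etale maps to $\CC^n$. The manifolds $D_i=\pi^{-1}(X_i)$ are Stein \cite{DG}, and they are domains over $\CC^n$. Let $\delta_i$ be the minimum of $1$ and the boundary distance of $D_i$. By Oka's theorem $-\log\delta_i$ is plurisubharmonic.

Give $L$ a Fubini--Study metric with curvature $\omega$. Let $\Xi$ be the tautological rational section of $mK_M+L$, whose divisor is $-m\Delta$, and put $\mu=|\Xi|^{2/m}$. Locally $\mu=e^{-\varphi}dV$ with $dd^c\varphi\geq\omega/m$, where $dV$ is Lebesgue measure. In particular, $\mu$ locally dominates a positive multiple of $dV$. The klt condition gives $\mu(M)<\infty$.

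Put $R_k=H^0(D,L^k)$, with no growth condition. A \emph{weight of cost $a$} is a quasi-plurisubharmonic function $\Phi\not\equiv-\infty$ on $D$ with $dd^c\Phi\geq-a\omega$. We normalize $dd^c$ so that $\log\sum|s_j|^2$ has cost $k$ for $s_j\in R_k$.

\begin{lemma}\label{dbar}
Let $U\subset D$ be a Stein open set whose complement is a proper analytic subset. Let $\Phi$ be a weight with $dd^c\Phi+(k+\frac1m)\omega\geq\Theta$ on $U$, where $\Theta$ is a K\"ahler form on $U$. Let $\tau$ be a smooth section of $L^k$ on $U$ that is bounded near every point of $D$. Then there is $s\in R_k$ with
$$\int_U|s-\tau|^2e^{-\Phi}d\mu\leq C\int_U|\bar\partial\tau|^2_\Theta\, e^{-\Phi}d\mu,$$
provided that the right side is finite. The constant $C$ is absolute.
\end{lemma}

\begin{proof}
Regard $\bar\partial\tau$ as an $(n,1)$-form with values in $L^k\otimes K_U^{-1}$, and $\mu$ as a metric on $K_U^{-1}$. The H\"ormander--Demailly theorem \cite{Dem} gives a holomorphic $s$ on $U$ satisfying the estimate. Since $\Phi$ is locally bounded above on $D$, the section $s$ is locally square integrable on $D$. Hence it extends to $D$.
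\end{proof}

\begin{lemma}\label{peak}
Let $\Phi$ be a weight of cost $a$, let $k\geq a+n$, and let $y\in D_i$. Let $\BB$ be the coordinate ball of radius $\varepsilon\leq\min(\varepsilon_0,\delta_i(y))$ about $y$, and assume that $\int_\BB e^{-\Phi}d\mu<\infty$. Then there is $s\in R_k$ with $s(y)=\ell_i^k(y)$ that vanishes at all other points of $\pi^{-1}(\pi(y))$ and satisfies
$$\int_D|s|^2e^{-\Phi}d\mu\leq C\varepsilon^{-2n-2}\int_\BB e^{-\Phi}d\mu.$$
The positive constants $\varepsilon_0$ and $C$ are uniform for $\pi(y)$ in a compact subset of $X_i$.
\end{lemma}

\begin{proof}
Let $\psi=n\log\sum|\ell|^2$, where $\ell$ runs through an orthonormal basis of the sections of $L$ on $X$ that vanish at $\pi(y)$. Then $\psi\leq0$ has cost $n$, and $e^{\psi}$ is the $2n$-th power of the chordal distance to $\pi(y)$. Apply Lemma \ref{dbar} to $\Phi+\psi$, with $U=D_i$, $\Theta=\omega/m$ and $\tau=\chi\ell_i^k$, where $\chi$ is a standard cut-off function in $\BB$. The measure $e^{-\Phi-\psi}\mu$ is not integrable at any point of $\pi^{-1}(\pi(y))$, so $s-\tau$ vanishes at these points.
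\end{proof}

Taking $\Phi=0$, and using also the sections that come from $X$, we see that $R_k$ separates points for $k\geq n$. That is, for $y\neq y'$ there is $s\in R_k$ with $s(y)\neq0=s(y')$.

\begin{lemma}\label{proper}
The following holds for all large $k$. Let $V\subset D$ be a closed set such that $R_k|_V$ is spanned by finitely many sections $s_0,\dots,s_N\in R_k$. Then for each $i$ the map $(s_j/\ell_i^k)_j\colon V\cap D_i\to\CC^{N+1}$ is proper.
\end{lemma}

\begin{proof}
The \'etale coordinates of $X_i$ and the inverse of their Jacobian matrix have poles of bounded order along $\{\ell_i=0\}\cap M$. By the quantitative inverse function theorem there is $p$ such that $|\ell_i|^p/\delta_i$ is bounded near every point of $D$. Therefore
$$\Psi=(2n+4)\log(|\ell_i|^p/\delta_i)$$
extends to a weight of cost $(n+2)p$. Take $k\geq(n+2)p+n$. Let $\mathcal H\subset R_k$ be the Hilbert space of sections that are square integrable against $e^{-\Psi}\mu$, and let $\mathrm{ev}_y\in\mathcal H^*$ be the functional $s\mapsto(s/\ell_i^k)(y)$. Lemma \ref{peak} with $\varepsilon=\min(\varepsilon_0,\delta_i(y)/2)$ gives
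\begin{equation}\label{ev}
\|\mathrm{ev}_y\|\geq C^{-1}\delta_i(y)^{-1}\geq C^{-1}
\end{equation}
for $\pi(y)$ in a compact subset of $X_i$.

Let $y_\nu\in V\cap D_i$ be a sequence on which the $s_j/\ell_i^k$ are bounded. Then $s/\ell_i^k$ is bounded on it for every $s\in R_k$. Hence $\pi(y_\nu)$ stays in a compact subset of $X_i$, and $\mathrm{ev}_{y_\nu}$ stays in a bounded subset of a finite-dimensional subspace of $\mathcal H^*$. By \eqref{ev}, $\delta_i(y_\nu)$ is bounded away from zero.

Suppose that $y_\nu$ has no convergent subsequence. Then the balls of a small fixed radius about the $y_\nu$ leave every compact subset of $D_i$. The mean value inequality gives $\mathrm{ev}_{y_\nu}\to0$ weakly, and hence in norm. This contradicts \eqref{ev}.
\end{proof}

\section{The foliation defined by sections}\label{s3}

From now on we divide by $\ell_0^k$ and regard $R_k$ as a subspace of $\OO(D_0)$. We write $|f|_k$ for the norm of the section $f\ell_0^k$. Then $R_k\subset R_{k+1}$, and $R=\bigcup R_k$ is a ring. Let $\KK$ be its field of fractions. Let $z_1,\dots,z_n$ be the \'etale coordinates on $X_0$. The vector fields $\partial_j=\partial/\partial z_j$ are regular on $X_0$, so there is $a$ with $\partial_jR_k\subset R_{k+a}$ for all $j$ and $k$.

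For $x\in D_0$ and $N\geq1$, let $R_k(N,x)$ be the space of $f\in R_k$ that vanish to order at least $N$ at $x$. Let $Z_{k,N}(x)\subset D_0$ be its common zero set. This set increases with $N$ and decreases with $k$.

Choose a countable subset $\Sigma_k\subset R_k$ that is dense for locally uniform convergence on $D_0$. Let $R_*\subset R$ be the countable ring generated by the elements of all $\Sigma_k$ and all their derivatives, and let $\KK_*$ be its field of fractions.

Fix $k$ and $N$. Choose a nonzero minor $J$ of maximal size in the matrix $(\partial^\alpha f)$, where $|\alpha|<N$ and $f\in\Sigma_k$. Let $f_1,\dots,f_q$ label its columns. By Cramer's rule and density, every $f\in R_k$ satisfies $\partial^\alpha f=\sum a_j(f)\partial^\alpha f_j$ for $|\alpha|<N$. Here the $a_j$ are linear differential operators with coefficients in $R_*[1/J]$. Put
$$F_f(x,y)=f(y)-\sum_ja_j(f)(x)f_j(y).$$
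If $J(x)\neq0$, then $f\mapsto F_f(x,\cdot)$ is a continuous projection of $R_k$ onto $R_k(N,x)$. So the sets $Z_{k,N}(x)$ are the fibres of an analytic set $\mathcal Z_{k,N}\subset\{J\neq0\}\times D_0$. It is defined by the $F_f$ with $f\in\Sigma_k$, and it contains the diagonal.

\begin{definition}
A point $x\in D_0$ is generic if $\pi(x)\notin\operatorname{Supp}\Delta$, no nonzero element of $R_*$ vanishes at $x$, and for all $k,N$ every irreducible component of $\mathcal Z_{k,N}$ through $(x,x)$ contains the diagonal.
\end{definition}

By Baire's theorem, generic points are dense in $D_0$. They are also dense in every irreducible locally closed analytic set that contains one of them.

Evaluation at a generic point $x$ is a field embedding $\KK_*\to\CC$. For $f\in\Sigma_k$, the Taylor coefficients of $F_f(x,\cdot)$ at $x$ are values of fixed elements of $\KK_*$. Initial ideals of ideals of formal power series commute with extension of the coefficient field. Hence there is a cone $C_{k,N}$ defined over $\KK_*$ whose specialization at each generic $x$ is the tangent cone of $Z_{k,N}(x)$ at $x$. In particular, $d_{k,N}=\dim_xZ_{k,N}(x)$ does not depend on the generic point $x$.

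\begin{lemma}\label{diff}
Let $x$ be generic. If $y\in Z_{k,N}(x)$ is sufficiently close to $x$, then $R_k(N+j,x)\subset R_k(j+1,y)$ for all $j\geq0$.
\end{lemma}

\begin{proof}
We follow \cite{EKL}. Let $f\in R_k(N+j,x)$, and form $F=F_f$ for the pair $(k,N+j)$. Then $F(x,\cdot)=f$, and $F$ vanishes to order $N+j$ along the diagonal. For $|\alpha|\leq j$ we therefore have $\partial^\alpha_{x'}F(x',\cdot)\in R_k(N,x')$. So these derivatives vanish on $\mathcal Z_{k,N}$.

The point $(x,y)$ lies on a component $\mathcal Z$ of $\mathcal Z_{k,N}$ that contains the diagonal. The second projection is then a submersion at a general point of $\mathcal Z$. Near such a point there are coordinates $(\xi,y)$ with $\mathcal Z=\{\xi_1=\dots=\xi_e=0\}$, and we obtain $F\in(\xi_1,\dots,\xi_e)^{j+1}$. By continuity, all derivatives of $F$ of order at most $j$ vanish at $(x,y)$.
\end{proof}

\begin{proposition}\label{foliation}
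After renumbering the $z_j$, there are an integer $0\leq d\leq n$ and commuting vector fields
$$\theta_i=\partial_i+\sum_{j>d}\theta_{ij}\partial_j,\qquad\theta_{ij}\in\KK_*,\quad1\leq i\leq d,$$
with the following properties. Put $Q=\{g\in\KK\mid\theta_1g=\dots=\theta_dg=0\}$, and for $0\neq w\in R_l$ put $Q_{w,l}=\{g\in Q\mid wg\in R_l\}$.
\begin{enumerate}
\item For every $k$, the number $r_k=\dim_QQR_k$ is finite. It equals the dimension of the restriction of $R_k$ to the leaf through any generic point. There are $e_1,\dots,e_{r_k}\in R_k$ and $\KK_*$-linear combinations $P_j$ of the operators $\theta^\alpha$ such that
$$P_jf\in Q\quad\text{and}\quad f=\sum_j(P_jf)e_j\qquad\text{for all }f\in R_k.$$
\item There are $l$ and $0\neq w\in R_l\cap R_*$ such that for every $N$ the following holds at a dense set of generic points $y$. Finitely many elements of $Q_{w,l}$ vanish to order at least $N$ along the germ of the leaf through $y$, and have no other common zero near $y$.
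\end{enumerate}
\end{proposition}

\begin{proof}
The numbers $d_k=\max_Nd_{k,N}$ do not increase with $k$. Let $d$ be their minimum, and call $(k,N)$ admissible if $d_{k,N}=d_k=d$.

Let $(k,N)$ be admissible and $x$ generic. Let $V$ be a small irreducible representative of a $d$-dimensional component of the germ of $Z_{k,N}(x)$ at $x$. It is also a component of the germ of $Z_{k,2N}(x)$. Take any generic $y\in V$ near which $V$ is smooth and coincides with $Z_{k,2N}(x)$. Lemma \ref{diff} gives $R_k(2N,x)\subset R_k(N,y)$, so $Z_{k,N}(y)\subset Z_{k,2N}(x)$. Comparing dimensions, we find that
\begin{equation}\label{leaf}
Z_{k,N}(y)=V\quad\text{near }y.
\end{equation}

Thus $C_{k,N}$ has a linear specialization, so as a set it is a $d$-dimensional linear space defined over $\KK_*$. By monotonicity in $k$ and $N$, this space is the same for all admissible pairs. Let $\theta_1,\dots,\theta_d$ be its basis in reduced echelon form. The points $y$ as above are dense in $V$, so $V$ is an integral manifold of the $\theta_i$ near each of them. Hence $[\theta_i,\theta_j](y)$ is tangent to $V$. It also lies in the span of $\partial_{d+1},\dots,\partial_n$, so it is zero. Since $y$ is generic, $[\theta_i,\theta_j]=0$.

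(1) The space $R_k(N,x)$ has finite codimension in $R_k$ and vanishes on $V$. So the matrix $(\theta^\alpha f)$, where $\alpha\in\mathbb N^d$ and $f\in\Sigma_k$, has finite rank at $y$. Its rank is the same over $\KK_*$ and at every generic point. This holds for all large $k$, and hence for all $k$. Let $e_1,\dots,e_r$ label a basis of its columns. Cramer's rule and density give operators $P_j$ with
$$\theta^\alpha f=\sum_j(P_jf)\theta^\alpha e_j\qquad\text{for all }\alpha\text{ and all }f\in R_k.$$
Applying $\theta_i$, we get $\sum_j\theta_i(P_jf)\theta^\alpha e_j=0$ for all $\alpha$. Therefore $P_jf\in Q$. The $e_j$ are independent over $Q$, so $r=r_k$.

(2) Fix an admissible pair $(k,N_0)$. Let $w\in R_*$ be a common denominator of the coefficients of the corresponding $P_j$. For some $l$ we have $w\in R_l$ and $P_jR_k\subset Q_{w,l}$. Take $y$ as in \eqref{leaf} for the pair $(k,N_0+N)$; such points are dense in $D_0$. The germs of $Z_{k,N_0+N}(y)$ and $Z_{k,N_0}(y)$ both equal the leaf. By Lemma \ref{diff}, every $f\in R_k(N_0+N,y)$ vanishes to order at least $N$ along it. So does $P_jf$, because the $\theta_i$ are tangent to the leaf. Finally, a common zero of the $P_jf$ is a zero of $f$. By Noetherianity, finitely many of these functions define the leaf.
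\end{proof}

Put $c=n-d$. The field $Q$ is algebraically closed in $\KK$, being a field of constants of derivations. A tuple $t=(t_1,\dots,t_c)$ is said to have \emph{rank $c$} if $dt:=dt_1\wedge\dots\wedge dt_c\not\equiv0$. The functions in (2) have an isolated zero on a transversal to the leaf, so $Q_{w,l}$ contains a tuple of rank $c$.

\section{Algebraicity of the leaves}\label{s4}

\begin{proposition}\label{finite}
The field $\KK$ is a finite extension of $Q(z_1,\dots,z_d)$, and its transcendence degree over $Q$ is $d$.
\end{proposition}

\begin{proof}
We first show that $r_k=O(k^d)$. This is clear for $d=0$, so let $d>0$. Take $w,l$ from Proposition \ref{foliation}(2), a tuple $t$ of rank $c$ in $Q_{w,l}$, and a generic point $x$ with $dt(x)\neq0$. After subtracting constants, $v=(z_1,\dots,z_d)$ and $t$ are coordinates centred at $x$. The leaf through $x$ is $V=\{t=0\}$.

Let $f\in R_k$ be such that $f|_V$ vanishes at $x$ to a finite order $\nu\geq1$. Suppose that $c>0$. The weight
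$$\Phi=\frac1k\log|f|_k^2+\Big(c-\frac1{2k}\Big)\log\sum_j|wt_j|_l^2$$
has cost at most $1+cl$. The function $e^{-\Phi}$ is integrable near any point $y\in V$ close to $x$ with $f(y)\neq0$. By Lemma \ref{peak} there is $u\in R_{n+1+cl}$ such that $u|_V\not\equiv0$ and $|u|^2e^{-\Phi}$ is integrable near $x$. The space $R_{n+1+cl}|_V$ is finite-dimensional. So the order of $u|_V$ at $x$ is at most a number $q$ independent of $k$ and $f$.

On the region $|v|\leq|t|^{1/\nu}$ we have $|f|\leq C|t|$. One of the Taylor coefficients of $u$ in $v$ of degree at most $q$ does not vanish at $t=0$. For small $t$, the integral of $|u|^2$ over $\{|v|\leq|t|^{1/\nu}\}$ is therefore at least $C^{-1}|t|^{2(q+d)/\nu}$. It follows that
$$|t|^{2(q+d)/\nu-1/k-2c}$$
is integrable near $0\in\CC^c$. This means that $\nu<2k(q+d)$. If $c=0$, we omit the second term of $\Phi$. Then $|u|^2|v|^{-2\nu/k}$ is integrable, and $\nu<k(q+d)$.

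So an element of $R_k|_V$ is determined by its jet of order $2k(q+d)$ at $x$, and $r_k=O(k^d)$.

Since $\theta_iz_j=\delta_{ij}$ for $i,j\leq d$, the components of $v$ are algebraically independent over $Q$. Let $f_1,\dots,f_N\in R$ be linearly independent over $Q(v)$. Choose $a$ with $v_j\in R_a$ and $b$ with $f_i\in R_b$. The products $f_iv^\alpha$ with $|\alpha|\leq k$ are $Q$-independent elements of $R_{ak+b}$. Letting $k\to\infty$, we get a bound on $N$ that does not depend on $b$. Hence the ring $Q(v)R$ has finite dimension over $Q(v)$, and it equals $\KK$.
\end{proof}

We next show that some tube of leaves has finite volume. If $t$ is a submersion to $\CC^c$, we write $\mu/|dt|^2$ for the induced measure on its fibres.

\begin{lemma}\label{tube}
Let $t$ be a tuple of rank $c$ in $Q$, and let $0\neq w\in R_l$. There is $0\neq w'\in R$ such that on the Stein manifold $U=\{w'\neq0\}\subset D_0$ the function $w$ has no zeros, the $\theta_i$ are holomorphic, and $t$ is a holomorphic submersion. Moreover, there are $\lambda_0>0$, a ball $\beta\subset\CC^c$, and an open and closed subset $T$ of $U\cap t^{-1}(\beta)$ with $t(T)=\beta$, such that:
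\begin{enumerate}
\item every $g\in Q$ that is holomorphic on $U$ is, on $T$, a holomorphic function of $t\in\beta$;
\item the integrals of $|w|_l^{-2\lambda}\mu/|dt|^2$ over the fibres of $t|_T$ are uniformly bounded for $0\leq\lambda\leq\lambda_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi_1,\dots,\xi_e$ generate $\CC[X_0]$, and put $\xi_0=w$. By Proposition \ref{finite} and Noether normalization, $Q[\xi]$ is integral over the $Q$-algebra generated by $d$ general $\CC$-linear combinations of the $\xi_j$. Fix an equation of integral dependence for each $\xi_j$. Choose $w'$ with the stated properties and such that the coefficients in $Q$ of these equations, and the coefficients of the operators $P_j$ for $k=n$, are holomorphic on $U$.

Take a section of $t|_U$ over a ball $\beta_1$, and let $T_1$ be the component of $U\cap t^{-1}(\beta_1)$ that contains it. A function $g$ as in (1) agrees near the section with a holomorphic function of $t\in\beta_1$. By the identity theorem it does so on $T_1$.

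Our equations thus become polynomial equations in $\xi$ with coefficients in $\OO(\beta_1)$. They define an analytic subset of $\beta_1\times X_0\times\CC$ of dimension at most $c+d=n$, whose closure in $\beta_1\times X\times\PP^1$ is analytic. The immersion $(t,\pi,w)$ maps $T_1$ into an $n$-dimensional irreducible component $\Pi$ of this closure.

The fibres of $T_1\to\Pi$ have at most $r_n$ points. Indeed, the evaluations of $R_n$ at distinct points of one fibre of $\pi$ are linearly independent, by Lemma \ref{peak}. On the other hand, the evaluations at the points of $T_1\cap t^{-1}(b)$ are linear combinations of the $r_n$ functionals $f\mapsto(P_jf)(b)$.

Shrink $\beta_1$ and take a resolution $\widetilde\Pi\to\Pi$ that maps to a log resolution of $(X,\Delta)$. We may assume that its exceptional locus and the divisors of the pullbacks of $\Xi$, $w$ and $\ell_0$ lie in one simple normal crossing divisor. The map $\widetilde\Pi\to X$ is generically a local biholomorphism. Since logarithmic forms pull back to logarithmic forms, the klt condition is preserved (compare \cite[Proposition 5.20]{KM}). In adapted coordinates the pullback of $|w|_l^{-2\lambda}\mu$ is therefore at most
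$$C\prod_j|x_j|^{-2(a_j+\lambda b_j)}dV,\qquad a_j<1.$$
The map $\widetilde\Pi\to\beta_1$ is proper. So it is submersive on $\widetilde\Pi$ and on all strata of the divisor over the closure of some smaller ball $\beta$. For small $\lambda$ the fibre integrals over $\beta$ are then uniformly bounded. We take $T=T_1\cap t^{-1}(\beta)$.
\end{proof}

\section{Construction of holomorphic functions}\label{s5}

Put $A=\OO(D)=R_0$. Here we use Lemma \ref{dbar} with $k=0$, so the only positivity available is the term $\omega/m$.

\begin{proposition}\label{rank}
The ring $A$ is contained in $Q$, and it contains a tuple of rank $c$.
\end{proposition}

\begin{proof}
The powers of $f\in A$ lie in $R_0$, so they are linearly dependent over $Q$. Hence $f\in Q$.

Let $c>0$. Take $w,l$ from Proposition \ref{foliation}(2) and a tuple $t$ of rank $c$ in $Q_{w,l}$, and apply Lemma \ref{tube}. Choose $N$ so large that $\lambda=(c+1)/N$ satisfies $2\lambda\leq\lambda_0$ and $2\lambda l\leq1/(2m)$. Take a point $y\in T$ and functions $g_1,\dots,g_q\in Q_{w,l}$ as in Proposition \ref{foliation}(2). On $T$ the $g_j$ are functions of $t$, with an isolated common zero at $b=t(y)$. Put
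$$\Phi=\lambda\log\sum_j|wg_j|_l^2+\lambda\log\Big(|w|_l^2+\sum_j|wt_j|_l^2\Big).$$
This is a weight on $D$, and on $U$ we have
$$dd^c\Phi+\frac{\omega}{m}\geq\Theta:=\frac{\omega}{2m}+\lambda\,dd^c\log(1+|t|^2).$$

Let $\chi$ be a cut-off function on $\beta$, equal to $1$ near $b$, whose support contains no other common zero of the $g_j$. Put $\tau_i=\chi(t)t_i$ on $T$ and $\tau_i=0$ on $U\setminus T$. This function is smooth and bounded on $U$. On $T$ the form $\bar\partial\tau_i$ is a pullback by $t$, so $|\bar\partial\tau_i|_\Theta$ is bounded. On its support $e^{-\Phi}\leq C|w|_l^{-4\lambda}$, which is integrable by Lemma \ref{tube}.

Lemma \ref{dbar} gives $s_i\in A$ such that $|s_i-\tau_i|^2e^{-\Phi}$ is integrable. Near $y$ we have $e^{-\Phi}\geq C^{-1}|t-b|^{-2c-2}$. So $s_i-t_i$ vanishes to order at least two along the leaf, and $ds_i(y)=dt_i(y)$.
\end{proof}

From now on $t$ denotes a fixed tuple of rank $c$ in $A$.

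\begin{proposition}\label{denominator}
For every $l$ and every $0\neq w\in R_l$ there is $0\neq h\in A$ with $hQ_{w,l}\subset A$. In particular, $Q$ is the field of fractions of $A$.
\end{proposition}

\begin{proof}
If $c=0$, then $Q=\CC$. Let $c>0$, apply Lemma \ref{tube} to $t$ and $w$, and fix $0<\lambda\leq\min(\lambda_0,1/(m(l+1)))$. For $g\in Q_{w,l}$ the measure
$$\mu_g=\big(|w|_l^2+|wg|_l^2\big)^{-\lambda}\mu$$
is, locally on $D$, of the form $e^{-\psi}dV$ with $\psi$ plurisubharmonic. For $y\in U$ let $\mathcal K_g(y)$ be the supremum of $|f(y)|^2$ over the holomorphic functions $f$ on the fibre of $t|_U$ through $y$ with $\int|f|^2\mu_g/|dt|^2\leq1$.

For a submersion from a Stein manifold onto a domain in $\CC^c$, with a plurisubharmonic weight, the logarithm of the fibrewise Bergman kernel is plurisubharmonic or identically $-\infty$ \cite[Theorem 2.1]{BP}. Trivializing $K_U$ by $dz_1\wedge\dots\wedge dz_n$, we can apply this to $\log\mathcal K_g$.

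The function $\mathcal K_g$ is bounded near every point of $D$, by the argument of \cite[Lemma 1.1]{BP}. Namely, let $\BB\Subset D$ be a coordinate ball. The Ohsawa--Takegoshi theorem extends $f$ from the fibre to the Stein manifold $\BB\cap U$. The squared $L^2$ norm of the extension is at most $C\int|f|^2dV/|dt|^2$, where $C$ depends only on $\sup_\BB|t|$ and the dimensions. The extension is then holomorphic on $\BB$, and the mean value inequality bounds it on a smaller ball.

Since $g$ is locally constant on the fibres, $\mathcal K_g=(1+|g|^2)^\lambda\mathcal K_0$. Testing with the characteristic function of $T$ and using Lemma \ref{tube}(2), we see that $\mathcal K_0$ is bounded away from zero on $T$. Hence $u=\lambda^{-1}\log\mathcal K_0$ extends to a plurisubharmonic function on $D$ that is bounded below on $T$. For every $g\in Q_{w,l}$, locally on $D$,
\begin{equation}\label{bound}
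1+|g|^2\leq Ce^{-u}.
\end{equation}

Let $b\in\beta$, and let $\chi$ be a cut-off function on $\beta$ equal to $1$ near $b$. Put $\tau=\chi(t)$ on $T$ and $\tau=0$ on $U\setminus T$. Apply Lemma \ref{dbar} with
$$k=0,\qquad\Phi=u+c\log|t-b|^2+|t|^2,\qquad\Theta=\omega/m+dd^c|t|^2.$$
The required integral is finite, because its integrand is bounded and $\mu(T)<\infty$. We obtain $h\in A$ with $h=1$ on $T\cap t^{-1}(b)$. The function $|h-\tau|^2e^{-u}$ is locally integrable on $D$, and $|\tau|^2e^{-u}$ is bounded. By \eqref{bound}, $hg$ is locally square integrable for every $g\in Q_{w,l}$. Hence $hg\in A$.
\end{proof}

\section{The holomorphic reduction}\label{s6}

We need two results of \cite{BCHM}. First, let $(V',\Gamma')$ be a projective klt pair with $V'$ smooth, $\Gamma'$ big and $K_{V'}+\Gamma'$ pseudoeffective. Then it has a log terminal model, on which the log canonical divisor is semiample. Second, a $\QQ$-factorial variety of Fano type is a Mori dream space. We also use that a variety is of Fano type if it carries a klt pair with big boundary and $\QQ$-trivial log canonical divisor, and that Fano type is preserved by birational contractions \cite[Section 2]{PS}.

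\begin{lemma}\label{fano}
Let $V$ be a smooth quasi-projective variety with $\CC[V]=\CC$, and let $\pi\colon V\to X$ be a morphism that is generically finite onto its image. Suppose that $mK_V+\pi^*L$ has a rational section $\Xi_V$ with $\operatorname{div}\Xi_V\leq0$ and $\int_V|\Xi_V|^{2/m}<\infty$. Then $V$ is a big open subset of a variety of Fano type.
\end{lemma}

\begin{proof}
Take a projective compactification of $V$ to which $\pi$ extends, and a resolution $V'$ of it. Let $E$ be the sum of the prime divisors of $V'$ that are not strict transforms of divisors of $V$. Put $\Gamma=-\frac1m\operatorname{div}_{V'}\Xi_V=\Gamma^+-\Gamma^-$. We may assume that $E\cup\operatorname{Supp}\Gamma$ has simple normal crossings. The coefficients of $\Gamma$ are less than $1$, and $\Gamma^-$ is supported on $E$.

The $\QQ$-divisor $\frac1m\pi^*L$ is semiample and big. For a general effective $H$ in its $\QQ$-linear equivalence class and small rational $\varepsilon>0$, the boundary $\Gamma'=\Gamma^++\varepsilon E+H$ is klt and big, and
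$$K_{V'}+\Gamma'\sim_\QQ\Gamma^-+\varepsilon E.$$
The right side has support $E$. Its Iitaka dimension is zero, because $\CC[V]=\CC$. On a log terminal model $F$ it becomes semiample, and hence zero. So $F$ is of Fano type and all components of $E$ are contracted. No other divisor is contracted, since contracted divisors lie in the stable base locus. Thus $V$ and $F$ are isomorphic in codimension one.

Let $\mathcal L$ be an ample line bundle on $V$. The ring $\bigoplus_kH^0(V,\mathcal L^k)$ is a section ring on the Mori dream space $F$, so it is finitely generated. Its $\operatorname{Proj}$ is a birational contraction $F'$ of $F$ that contains $V$ as an open subset. The variety $F'$ is of Fano type. Each of its prime divisors comes from $F$ and therefore meets $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1. An algebraic family.}
For large $k$, the critical set of $t\colon D\to\CC^c$ is the common zero set of finitely many sections in $R_k$. They are obtained by contracting $dt$ with generators of $\Lambda^cT_M\otimes L^k$. Fix such a $k\geq n$, so large that Lemma \ref{proper} applies and $R_k$ generates the field $\KK$ over $Q$. Let $s_0,\dots,s_N\in R_k$ consist of these sections, the $\ell_i^k$, a basis of $H^0(X,L^k)$, and the $e_j$ of Proposition \ref{foliation}(1).

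Let $\PP^\circ\subset\PP^N$ be the open set where the coordinates corresponding to the $\ell_i^k$ do not all vanish. Then $\sigma=[s_0:\dots:s_N]\colon D\to\PP^\circ$ is an immersion. Let $w$ be a common denominator of the coefficients of the $P_j$, and take $w'$, $U$, $T$ from Lemma \ref{tube}. By Proposition \ref{denominator} there is $0\neq h_1\in A$ with $h_1P_jR_k\subset A$ for all $j$.

Since $Q$ is the field of fractions of $A$, there is a finite tuple $a$ in $A$, containing $t$ and $h_1$, with two further properties. The homogeneous ideal of relations among the $s_j$ over $Q$ is generated by polynomials with coefficients in $\CC[a]$. The functions $w'$ and $\det(\partial_{d+i}t_j)$ are rational functions of $a$ and $\sigma$.

Put $B=\operatorname{Spec}\CC[a]$, and let $Y\subset B\times\PP^\circ$ be the Zariski closure of $(a,\sigma)(D)$. The map $\pi$ factors through a morphism $Y\to M$. The set $D\setminus U$ is mapped into a proper Zariski closed subset $Y'\subset Y$.

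Let $Y_\eta$ be the generic fibre of $Y\to B$. By construction, $Y_\eta\otimes_{\CC(B)}Q$ is integral with function field $\KK$. Since $Q$ is algebraically closed in $\KK$, the variety $Y_\eta$ is geometrically integral of dimension $d$. Choose a multiple $h\neq0$ of $h_1$ in $\CC[a]$ such that $B_h=\{h\neq0\}$ is smooth and, over $B_h$, the family $Y$ is flat with integral $d$-dimensional fibres $Y_b\not\subset Y'$. We will replace $h$ by multiples several times.

\emph{Step 2. A single leaf.}
Let $V$ be a connected component of a fibre of $t$ that meets $D_h$ and contains no critical point. It is a closed $d$-dimensional submanifold of $D$. Every $f\in A$ is constant on $V$, because $df\wedge dt=0$. Put $b=a(V)$. We claim that $\sigma\colon V\to Y_b$ is biholomorphic.

This map is an immersion, so its image is Zariski dense and $V$ meets $U$. The functions $P_jf$ are constant on the connected set $V\cap U$. Hence $R_k|_V$ is spanned by the $s_j$. Since $R_k$ separates points, $\sigma|_V$ is injective. By Lemma \ref{proper} it is proper. So it is a closed embedding into the integral variety $Y_b$ of the same dimension, which proves the claim.

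\emph{Step 3. Removal of the critical points.}
By Sard's theorem, Step 2 applies to the component through almost every point of $D$. So the corresponding points $b$ are Zariski dense in $B$. For these $b$, the fibre $Y_b$ is smooth and misses the closed subset of $Y$ given by the equations of the critical set. By Chevalley's theorem, neither this subset nor the non-smooth locus of $Y\to B$ dominates $B$.

After changing $h$, the family $Y$ is smooth over $B_h$ and $t$ is a submersion on $D_h$. A component of a fibre of $t|_{D_h}$ is closed in $D$, because $h$ is constant on it. So Step 2 applies to all these components.

\emph{Step 4. The base.}
Let $S$ be the space of these components and $\rho\colon D_h\to S$ the quotient map. Local sections of $t$ make $S$ a possibly non-Hausdorff manifold and $\rho$ a submersion. The functions in $A$ descend to $S$.

Suppose that they take the same values on $V$ and $V'$. By Step 2 there are $y\in V\cap U$ and $y'\in V'\cap U$ with $\sigma(y)=\sigma(y')$. Since $h_1P_jf\in A$, we have $P_jf(y)=P_jf(y')$ for all $f\in R_k$. Hence $f(y)=f(y')$ for all $f\in R_k$, and $y=y'$. Thus $A$ separates the points of $S$, and $S$ is Hausdorff.

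The map $(\rho,\sigma)\colon D_h\to S\times_BY$ is a holomorphic bijection of manifolds, so it is biholomorphic. This proves (3).

Take the closure $Y''\subset Y$ of a closed point of $Y_\eta$ at which $\ell_0\neq0$. After changing $h$, the part of $Y''$ over $B_h$ is a finite \'etale cover of $B_h$ and lies in $\{\ell_0\neq0\}$. Then $S\times_BY''$ is a closed submanifold of the Stein manifold $D_0\cap D_h$, and it is a finite cover of $S$. Therefore $S$ is Stein.

\emph{Step 5. The fibres.}
A regular function on $Y_\eta$ becomes regular on $Y$ after multiplication by a nonzero element of $\CC[a]$. Its pullback to $D$ then lies in $A\subset Q$. The fields $\CC(Y)$ and $Q$ are linearly disjoint over $\CC(B)$, by Step 1. Hence $H^0(Y_\eta,\OO)=\CC(B)$.

Choose $y\in T\cap D_h$ outside $\operatorname{Supp}\Delta$ such that $b=a(y)$ is a very general point of $B$. Then $Y_b$ is isomorphic to the geometric generic fibre through an isomorphism of the ground fields. In particular $\CC[Y_b]=\CC$.

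Let $V\cong Y_b$ be the fibre of $\rho$ through $y$, and put $\Xi_V=\Xi/(dt)^m$. This section is rational, because $\det(\partial_{d+i}t_j)\in\CC(Y)$. Its divisor is $-m\Delta|_V$. The connected set $V\cap U$ lies in $T$, so $\int_V|\Xi_V|^{2/m}<\infty$ by Lemma \ref{tube}. By Lemma \ref{fano}, $Y_b$ is a big open subset of a variety of Fano type.

The same then holds for the geometric generic fibre. The compactification, its klt boundary and a log resolution are defined over a finite extension of $\CC(B)$. Spreading them out and changing $h$ once more, we obtain (1) for all fibres.

A holomorphic function on a big open subset of a normal projective variety is constant. So $\OO(D_h)=\rho^*\OO(S)$, which completes the proof of (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{liouville}]
A big open subset of a projective variety of positive dimension is covered by compact complete intersection curves. Under the assumption of (1), the fibres of $\rho$ are therefore points. If $\OO(D)=\CC$, then $h$ is constant and $S$ is a point. This gives (2).

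If in addition $D\subset X_{\reg}$, then $\pi$ is an injective \'etale morphism, so $D$ is Zariski open. Since $D$ is locally Stein, its complement in $X_{\reg}$ is a divisor. The closure of this divisor is rigid, because $\CC[D]=\CC$. Conversely, if $E$ is rigid, then Lemma \ref{fano} applies to $X_{\reg}\setminus E$ and $\Xi$.

A small $\QQ$-factorialization of $X$ is a Mori dream space. The equation of a rigid prime divisor occurs, up to a scalar, in every system of homogeneous generators of its Cox ring. So there are finitely many rigid divisors. On a Fano manifold of Picard number one, every nonzero effective divisor is ample, and only $E=0$ is rigid.
\end{proof}

\section{Criterion for the Hartogs phenomenon}\label{s7}

\begin{proof}[Proof of Theorem \ref{hartogs}]
(1) If $f\in\OO(W)$ is nonconstant, then the functions $e^f,e^{f^2},e^{f^3},\dots$ are algebraically independent over $\CC$. So they are not all algebraic over $\CC(X)$.

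Suppose that $\OO(W)=\CC$. Since $X$ is normal, $W_{\reg}$ is connected and $\OO(W_{\reg})=\CC$. Let $D\supset W_{\reg}$ be the maximal domain over $X_{\reg}$ to which all meromorphic functions on $W_{\reg}$ extend. It is locally Stein by the theorem of Levi and Oka on domains of meromorphy \cite{KS}, and $\OO(D)=\CC$. By Theorem \ref{main}, $D$ is a big open subset of a normal projective variety $F$, and $\pi\colon F\dashrightarrow X$ is a generically finite rational map. Meromorphic functions on $D$ extend to $F$, so they are rational. Hence all meromorphic functions on $W$ lie in the finite extension $\CC(F)$ of $\CC(X)$.

(2) The reduction to (1) follows the cohomological argument of \cite[Section 2]{F1}. The Kawamata--Viehweg theorem gives $H^1(X,\OO)=0$, and so $H^1(X,\mathbb Z)=0$. For a domain $W\subset X^\circ$ and a compact set $K\subset W$, the Mayer--Vietoris sequence
$$0\to\mathcal F(X)\to\mathcal F(W)\oplus\mathcal F(X\setminus K)\to\mathcal F(W\setminus K)\to0$$
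is therefore exact for $\mathcal F=\mathbb Z$ and for $\mathcal F=\OO$. By the first case, $W\setminus K$ is connected if and only if $X\setminus K$ is. By the second, $\OO(W)\to\OO(W\setminus K)$ is bijective if and only if $\OO(X\setminus K)=\CC$. The connected sets $X\setminus K$ are exactly the connected open neighbourhoods of $X\setminus X^\circ$, and we apply (1) to them.
\end{proof}

\subsection{The case of spherical varieties}\label{s7.1}

Let $G$ be a connected reductive group with Borel subgroup $B$, and let $X$ be a projective spherical $G$-variety with open orbit $\Omega$. As in \cite{F1,Tim}, a $B$-stable prime divisor $E$ defines a vector $a_E$ in the real span $N_\RR$ of the dual weight lattice.

We recall why $X$ is of Fano type. On a smooth projective toroidal resolution, $-K$ is the sum of the $G$-stable prime divisors and of positive multiples of the colours, and the colours are base point free \cite{Tim}. Subtract a small multiple of an effective ample $B$-stable divisor that contains all these divisors, and move the colours into general position. The result is a klt boundary with ample log anticanonical class. The property then descends to $X$.

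\begin{corollary}\label{spherical}
Let $X$ be a projective spherical $G$-variety.
\begin{enumerate}
\item A locally Stein domain $D\subset X_{\reg}$ satisfies $\OO(D)=\CC$ if and only if it is the complement of a union of $G$-stable prime divisors and
$$\RR_{\geq0}\langle a_E\mid E\text{ is }B\text{-stable and meets }D\rangle=N_\RR.$$
\item Suppose that $\Omega$ is simply connected. A domain $X^\circ\subsetneq X$ admits the Hartogs phenomenon if and only if every meromorphic function on every connected open neighbourhood of $X\setminus X^\circ$ extends to a rational function on $X$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The group $G$ acts trivially on the class group, so rigid divisors are $G$-stable. Let $D$ be the complement of a $G$-stable divisor. The highest weights of the $G$-module $\CC[D]$ are the lattice points of the cone dual to the displayed one, each with multiplicity one \cite[Section 6]{F1}. So $\CC[D]=\CC$ if and only if the displayed cone is $N_\RR$. Now apply Corollary \ref{liouville}(3).

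(2) It suffices to show that the map $F\dashrightarrow X$ in the proof of Theorem \ref{hartogs} is birational. The vector fields of $G$ lift to $D$ and extend to the normal variety $F$. They integrate to an action of the universal cover of $G$, for which the map is equivariant. This action has a Zariski open orbit in $F$, which is an unramified covering of $\Omega$. Hence the degree is one.
\end{proof}

\section{Examples}\label{s8}

\subsection{The exceptional sets are necessary}
Let $X$ be the blow-up of $\PP^2$ at a point $p$. The domain $\PP^2\setminus\{p\}\subset X$ is locally Stein and has only constant functions. So the fibres of $\rho$ need not be compact. If $\BB$ is a ball about $p$, then $\BB\setminus\{p\}$ is also locally Stein in $X$. Its points are separated by holomorphic functions, but it is not Stein. So one cannot always take $h=1$.

\subsection{The reduction need not come from $X$}
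A general line on a smooth cubic threefold has trivial normal bundle. Its small deformations fill a domain $D\cong\BB\times\PP^1$, where $\BB\subset\CC^2$ is a ball. This domain is holomorphically convex, hence locally Stein, and $\rho$ is the first projection. Thus fibres of intermediate dimension occur even when the Picard number is one.

\subsection{Log canonical Fano varieties}
Let $J$ be a simple abelian surface. Let $J_0\subset J$ be the preimage of a short open interval under a surjective continuous homomorphism $J\to\RR/\mathbb Z$ with connected kernel. This is Grauert's domain \cite{Gr}. It is locally Stein, and it is a union of real three-dimensional tori, each foliated by dense complex lines.

Let $L$ be ample on $J$. The maximum principle along these lines gives $\OO(J_0)=\CC$ and $H^0(J_0,L^{-k})=0$ for $k>0$. The projective cone $X$ over $(J,L)$ is log canonical, $-K_X$ is ample, and $X_{\reg}$ is the total space of $L$. Let $D\subset X_{\reg}$ be the preimage of $J_0$. It is locally Stein, and expansion along the fibres shows that $\OO(D)=\CC$.

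However, $D$ carries a nonconstant bounded pluriharmonic function, so it is not a big open subset of a normal projective variety. Thus Theorem \ref{main} fails if klt is replaced by log canonical.

\end{document}
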